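\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\hF}{\widehat F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Mappings between hyperquadrics]{Holomorphic Mappings between Hyperquadrics beyond the First Signature Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study holomorphic mappings from a hyperquadric of signature $\ell\ge1$ in $\C^n$ to a hyperquadric of signature $\ell'$ in $\C^N$, with $N$ arbitrary. Baouendi, Ebenfelt and Huang proved that a transversal mapping is essentially linear when the signature difference is less than $\ell$. We show (Theorem \ref{main}) that if the difference is less than $\ell+(\ell-1)+\dots+(\ell-k+1)$, where $k\le\ell$, then the mapping is essentially a linear image of the tensor product of the identity with at most $k$ functions. Each of these bounds is optimal, and from $\ell(\ell+1)/2$ on the number of functions has no bound independent of $n$. We also find, for every signature difference, the largest dimension of the span of the image (Theorem \ref{span}), and we determine exactly when the Hopf lemma property holds (Theorem \ref{hopf}).
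\end{abstract}

\maketitle

\section{Introduction}

Baouendi and Huang \cite{BH} discovered that holomorphic mappings between hyperquadrics of the same positive signature $\ell$ are rigid, however large the codimension. Baouendi, Ebenfelt and Huang \cite{BEH} allowed the signatures to differ. They showed that, as long as the difference is less than $\ell$, a transversal mapping consists of a linear embedding and of components that cancel in pairs. Other proofs and extensions were given by Huang, Lu, Tang and Xiao \cite{HLTX} and by Gao and Ng \cite{GN1}, again in ranges where the mapping is essentially linear. For larger differences, Grundmeier, Lebl and Vivas \cite{GLV} bounded the essential dimension of the target in terms of its signature. Gao and Ng \cite{GN2} found gaps at all levels in the \emph{dimension} of the target. For spheres, the exact gaps in the dimension were conjectured by Huang, Ji and Yin (see \cite{HJY}), and a proof is given in a recent preprint of Wang, Yue and Zhou \cite{WYZ}. In this paper we describe the mappings with signature difference less than $\ell(\ell+1)/2$, with no restriction on the dimension of the target, and we find the exact gaps in the \emph{signature}.

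We begin with some notation. For $(z,w)\in\C^{n-1}\times\C$ put
\[
\rho=\im w+\sum_{j=1}^{\ell}|z_j|^2-\sum_{j=\ell+1}^{n-1}|z_j|^2,\qquad \HH^n_\ell=\{\rho=0\},
\]
and define $\rho'$ and $\HH^N_{\ell'}\subset\C^N$ in the same way. Throughout the paper
\[
1\le\ell\le (n-1)/2,\qquad 0\le \ell'\le N-1,
\]
and $F=(\tilde f,g)\colon U\to\C^{N-1}\times\C$ is a holomorphic mapping on a connected neighborhood $U$ of $0\in\C^n$, with $F(0)=0$ and $F(\HH^n_\ell\cap U)\subset\HH^N_{\ell'}$. Near $0$ we have
\begin{equation}\label{mult}
\rho'\circ F=Q\rho
\end{equation}
for a real-analytic function $Q$, which we call the \emph{multiplier} of $F$. Its \emph{rank} is the rank of its Hermitian matrix of Taylor coefficients, and might a priori be infinite. One has $Q(0)=g_w(0)$, and $F$ is CR transversal at $0$ precisely when this number is not zero. In that case the \emph{signature difference} is
\begin{equation}\label{tau}
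\tau:=\begin{cases}\ell'-\ell&\text{if } g_w(0)>0,\\ \ell'-(n-1-\ell)&\text{if } g_w(0)<0.\end{cases}
\end{equation}

The cancelling components of a transversal mapping can always be split off (Lemma \ref{split}). That is, there is an automorphism $\gamma$ of $\HH^N_{\ell'}$ fixing $0$ such that
\begin{equation}\label{normal}
\gamma\circ F=(\underbrace{G',\psi,0}_{\ell'},\,G'',\psi,0,\,G_0),
\end{equation}
where $\psi$ and the zero blocks are vectors, possibly empty, and $G=(G',G'',G_0)$ sends $\HH^n_\ell$ into some $\HH^{N_0}_{\ell_0}$ and has its image in no hyperplane of $\C^{N_0}$. The numbers $\ell_0$ and $N_0$ depend only on $F$. We call $G$ the \emph{essential part} of $F$. Our main result is the following.

\begin{thm}\label{main}
Assume that $g_w(0)\ne0$. Let $1\le k\le\ell$, and suppose that
\begin{equation}\label{range}
\tau<\ell+(\ell-1)+\dots+(\ell-k+1)=k\ell-\tbinom k2 .
\end{equation}
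Then {\rm (a)} and {\rm (b)} hold, whatever the value of $N$.
\medskip

\noindent{\rm (a)} There are integers $p,m\ge0$ with $1\le r:=p+m\le k$, and linearly independent holomorphic functions $\varphi_1,\dots,\varphi_r$ near $0$, such that
\[
Q=|\varphi_1|^2+\dots+|\varphi_p|^2-|\varphi_{p+1}|^2-\dots-|\varphi_r|^2 .
\]

\noindent{\rm (b)} The components of the essential part $G$ are quotients, with a common denominator, of functions $\lambda_1\varphi_1+\dots+\lambda_r\varphi_r$ with affine coefficients $\lambda_i(z,w)$. Moreover,
\begin{equation}\label{sig}
\begin{aligned}
\ell_0+1&=p(\ell+1)+m(n-\ell)-\delta_+,\\
N_0-\ell_0&=p(n-\ell)+m(\ell+1)-\delta_-,
\end{aligned}
\qquad 0\le\delta_\pm\le\tbinom r2 .
\end{equation}
In particular, $N_0+1\le k(n+1)$.
\medskip

\noindent{\rm (c)} The bound \eqref{range} is optimal. For all $n,\ell,k$ and either sign of $g_w(0)$, there is a mapping with $\tau=k\ell-\binom k2$ whose multiplier has rank $k+1$ if $k<\ell$, and rank $n+1$ if $k=\ell$.
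\end{thm}

\begin{rem}
For $k=1$ the hypothesis is $\tau<\ell$, and the conclusion is that $N_0=n$ and $G$ is linear fractional. This is Theorem 1.1 of \cite{BEH}, in both of its cases. For general $k$ the description has a converse: any $\varphi_1,\dots,\varphi_r$ with $Q(0)\ne0$ give rise to a mapping, as explained in Section \ref{ex}. Both extreme values of $\delta_\pm$ occur for all $p$ and $m$ (Example \ref{ends}).
\end{rem}

Theorem \ref{main} shows that the gap intervals of Huang, Ji and Yin reappear for hyperquadrics, with the signature in the role of the dimension. Put
\[
I_k=\Big[\,k(\ell+1)+1,\ (k+1)(\ell+1)-\tbinom{k+1}2-1\,\Big],\qquad 1\le k\le \ell .
\]

\begin{cor}\label{gap}
Let $\ell'\ge\ell$, and assume that $\ell'<n-1$ or $n=2\ell+1$.
\medskip

\noindent{\rm (a)} If $\ell'+1\in I_k$, then every $F$ with $g_w(0)>0$ has $\ell_0+1\le k(\ell+1)$. In particular, $\ell_0<\ell'$.
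\medskip

\noindent{\rm (b)} If $\ell'+1$ lies in no $I_k$, then for some $N$ there is an $F$ with $g_w(0)>0$ and $\ell_0=\ell'$.
\end{cor}

The next result covers all signature differences. We shall see that $\tau\ge0$, so there is a unique expansion
\begin{equation}\label{mac}
\ell+1+\tau=\sum_{i=1}^{\ell}\binom{c_i}{i},\qquad c_\ell>\dots>c_1\ge0,
\end{equation}
where $\binom ci=0$ for $c<i$.

\begin{thm}\label{span}
If $g_w(0)\neq0$, then $F(U)$ lies in a complex plane of dimension
\[
D:=\sum_{i=1}^{\ell}\binom{c_i+n-\ell}{i+n-\ell}-1 .
\]
For all $n$, $\ell$, $\tau\ge0$ and either sign of $g_w(0)$, there is a mapping whose image lies in no plane of smaller dimension.
\end{thm}

For $\tau<\ell$ one gets $D=n+\tau$, as in \cite{BEH}. The existence of some bound is due to \cite{GLV}. When $g_w(0)>0$, the upper bound $D$ follows by combining two results of Gao and Ng, one from \cite{GN1} and one from \cite{GN2}. What we add is the case $g_w(0)<0$ and the optimality for every $\tau$.

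Our last result concerns mappings that are not transversal at $0$.

\begin{thm}\label{hopf}
Assume that
\begin{equation}\label{hopfrange}
\ell'<n-1\qquad\text{and}\qquad \ell'-\ell\le\ell(\ell+1)/2 .
\end{equation}
If $g_w(0)=0$, then $g\equiv0$. If either inequality in \eqref{hopfrange} fails, then for some $N$ there is a mapping with $g_w(0)=0$ and $g\not\equiv0$.
\end{thm}

This extends Theorem 1.2\,(a) of \cite{BEH}, where $\ell'<2\ell$ is required. For $\ell'=\ell$, Huang, Zhang and Zhu \cite{HZZ} have recently proved a Hopf lemma for general Levi nondegenerate sources.

\begin{rem}
By Theorem \ref{main}\,(c), the range $\tau<\ell(\ell+1)/2$ is exactly the range in which the rank of $Q$ is bounded independently of $n$. We do not determine the best bound on this rank, in terms of $n$, beyond that range.
\end{rem}

The proofs use no Chern--Moser theory. Following Ng \cite{Ng} and Gao and Ng \cite{GN1}, we bound the span of the image of a subspace from above by means of isotropic subspaces. The new ingredient is a matching bound from below in terms of the rank of $Q$ (Proposition \ref{key}). The closest earlier estimates known to us are in \cite{GN2,GN3,WYZ}. Those of \cite{GN2,GN3} start from the span of the whole image, or the rank of $Q\rho$. Those of \cite{WYZ} also concern restrictions to subspaces, in the setting where $Q$ is a polynomial, the form is definite and the product is a sum of squares. Proposition \ref{key} needs neither positivity nor algebraicity.

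\section{Notation and Basic Lemmas}\label{prelim}

Let $V=\C^{n+1}$, with points $Z=(Z^0,z,w)$ and the Hermitian form
\[
\la Z,Z\ra=\im (w\overline{Z^0})+\sum_{j\le\ell}|z_j|^2-\sum_{j>\ell}|z_j|^2 .
\]
This form has signature $(\ell+1,n-\ell)$, the number of positive squares being listed first. Define $V'=\C^{N+1}$ and $\la\cdot,\cdot\ra'$ likewise. A subspace is \emph{isotropic} if the form vanishes identically on it. Let $e=(1,0,0)$, and let $\Omega$ be a small ball in $V$ centered at $e$. Put $\hF(Z)=(1,F(z/Z^0,w/Z^0))$ for $Z\in\Omega$. Polarizing \eqref{mult} and homogenizing $Q$, we get
\begin{equation}\label{pol}
R(Z,\overline W):=\la\hF(Z),\hF(W)\ra'=Q(Z,\overline W)\la Z,W\ra,\qquad Z,W\in\Omega .
\end{equation}
Taking $W=e$ gives
\begin{equation}\label{g}
g(z,w)=w\,Q\big((1,z,w),\bar e\big),\qquad g_w(0)=Q(e,\bar e).
\end{equation}
If $g_w(0)\ne0$, we take $\Omega$ so small that $Q(Z,\overline Z)$ does not vanish on it.

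For a holomorphic function $K(Z,\xi)$ on a product of connected open sets, let $\W(K)$ be the span of the functions $K(\cdot,\xi)$. The \emph{rank} of $K$ is $\dim\W(K)$. It is also the supremum of the ranks of the matrices $[K(Z_i,\xi_\nu)]$, and it does not change when the open sets are shrunk. A Hermitian kernel $K(Z,\overline W)$ of finite rank can be written as $\sum\pm\varphi_i(Z)\overline{\varphi_i(W)}$, where the $\varphi_i$ form a basis of $\W(K)$. The numbers of plus and minus signs are its \emph{signature}.

We use the following standard fact. Suppose that $K(Z,\overline W)=\la H(Z),H(W)\ra$, where $H$ is a holomorphic mapping into a finite dimensional Hermitian space, and let $S$ be the span of the image of $H$. Then $K$ has the same signature as $S/(S\cap S^\perp)$, and the components of the induced mapping into this quotient form a basis of $\W(K)$.

\begin{lem}\label{split}
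Assume that $g_w(0)\ne0$, and let $(\ell_0+1,N_0-\ell_0)$ be the signature of $R$. Then \eqref{normal} holds for some $\gamma$. Up to a common nonvanishing factor, the components of $(1,G)$ form a basis of $\W(R)$.
\end{lem}

\begin{proof}
Let $S$ be the span of $\hF(\Omega)$, and let $S_0=S\cap S^\perp$. The null vector $e'=\hF(e)$ is not in $S_0$, because $g\not\equiv0$. Choose a complement $S_1$ of $S_0$ in $S$ that contains $e'$. It has signature $(\ell_0+1,N_0-\ell_0)$. Since $S_0$ is an isotropic subspace of $S_1^\perp$, its dimension $\kappa$ is at most $\ell'-\ell_0$ and at most $(N-\ell')-(N_0-\ell_0)$. Hence there is an isometry, fixing $e'$, from $S$ onto
\[
\{(t,x',y,0,x'',y,0,w^*):\ t,w^*\in\C,\ x'\in\C^{\ell_0},\ x''\in\C^{N_0-1-\ell_0},\ y\in\C^\kappa\},
\]
where the block $(x',y,0)$ has length $\ell'$. By Witt's theorem it extends to an isometry of $V'$, and this induces $\gamma$. The last assertion is the fact recalled above.
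\end{proof}

For a subspace $L\subset V$ meeting $\Omega$, let $S_L$ be the span of $\hF(L\cap\Omega)$. By \eqref{pol},
\begin{equation}\label{WS}
\dim \W(R)|_L\le\dim S_L .
\end{equation}
Let $h_j$ be the maximum of $\dim S_L$ over the $j$-dimensional subspaces that meet $\Omega$. The next lemma, and the first inequality in the one after it, are essentially in \cite{Ng} and \cite[\S2]{GN1}.

\begin{lem}\label{generic}
Among the $j$-dimensional subspaces meeting $\Omega$, those with $\dim S_L=h_j$ form an open dense set. For $j=\ell+1$, the same is true among the isotropic subspaces meeting $\Omega$.
\end{lem}

\begin{proof}
Given $L_0$, choose a small ball $\omega\subset L_0\cap\Omega$ and a connected neighborhood $\mathcal G$ of the identity in $GL(V)$ with $\mathcal G\omega\subset\Omega$. For $T\in\mathcal G$ the set $TL_0\cap\Omega$ is convex, so $S_{TL_0}$ is spanned by $\hF(T\omega)$. Thus $\dim S_{TL_0}<h_j$ if and only if certain determinants, holomorphic in $T$, all vanish. The subspaces meeting $\Omega$ form a connected manifold, and those with $\dim S_L<h_j$ therefore form a proper analytic subset of it. This proves the first statement.

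The unitary group of $V$ is a maximally totally real submanifold of $GL(V)$, so the determinants cannot all vanish on an open piece of it. Taking $L_0$ isotropic, we get the second statement.
\end{proof}

\begin{lem}\label{upper}
We always have $h_{\ell+1}\le\ell'+1$. If $g_w(0)\ne0$, then $h_{\ell+1}\le\ell+1+\tau$.
\end{lem}

\begin{proof}
By Lemma \ref{generic}, it suffices to bound $\dim S_L$ for isotropic $L$ of dimension $\ell+1$. By \eqref{pol}, $S_L$ is then isotropic, so $\dim S_L\le\ell'+1$. This also settles the case $g_w(0)>0$.

Let $g_w(0)<0$. A complement $P$ of $L$ in $L^\perp$ is negative definite of dimension $n-1-2\ell$. Fix $Z\in L\cap\Omega$. Differentiating \eqref{pol} gives, for $u,v\in P$ and $W\in L\cap\Omega$,
\[
\la d\hF_Z(u),\hF(W)\ra'=0,\qquad \la d\hF_Z(u),d\hF_Z(v)\ra'=Q(Z,\overline Z)\la u,v\ra .
\]
Since $Q(Z,\overline Z)<0$, the space $S_L+d\hF_Z(P)$ is positive semidefinite and has dimension $\dim S_L+n-1-2\ell$. This is at most $\ell'+1$, which is the claim.
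\end{proof}

The dimension count in the last lemma is a case of Macaulay's estimate (compare \cite{GH}). We need a version that keeps track of first order jets.

\begin{lem}\label{triangle}
Let $\omega$ be a connected open set in a vector space $L$ of dimension $j$, and let $s\le j$.
\medskip

\noindent{\rm (a)} Let $Z_1,\dots,Z_s\in\omega$ be linearly independent, and let $f_1,\dots,f_s$ be holomorphic on $\omega$ with $f_i(Z_\nu)=\delta_{i\nu}$. Let $\mathcal A$ be the space of sums $\sum f_i\lambda_i$, where $\lambda_i\in L^*$ vanishes at $Z_1,\dots,Z_{i-1}$. Then $\dim\mathcal A=sj-\binom s2$, and no nonzero element of $\mathcal A$ has vanishing $1$-jet at all of $Z_1,\dots,Z_s$.
\medskip

\noindent{\rm (b)} If $\U$ is an $s$-dimensional space of holomorphic functions on $\omega$, then the span $L^*\cdot\,\U$ of its products with linear forms has dimension at least $sj-\binom s2$.
\end{lem}

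\begin{proof}
Suppose that the $\lambda_i$ are not all zero, and let $i$ be the first index with $\lambda_i\ne0$. For $\nu>i$, both $f_\nu$ and $\lambda_\nu$ vanish at $Z_i$. So the sum has the same $1$-jet at $Z_i$ as $f_i\lambda_i$, and this jet is not zero. Part (a) follows, since $\lambda_i$ ranges over a space of dimension $j-i+1$. For (b), take generic points $Z_1,\dots,Z_s$ and the basis of $\U$ dual to them.
\end{proof}

\section{Proof of Theorem \ref{main}}

The main step is a statement about holomorphic functions on $V\times V^*$, in which the Hermitian structure plays no role. In this statement and its proof, $L^\perp\subset V^*$ is the annihilator of $L$.

\begin{prop}\label{key}
Let $V$ be a complex vector space of dimension $d$, and let $\Omega\subset V$ and $\Omega'\subset V^*$ be convex open sets. Call a $j$-dimensional subspace $L$ \emph{admissible} if $L$ meets $\Omega$ and $L^\perp$ meets $\Omega'$, and assume that there is such a subspace. Let $Q$ be holomorphic on $\Omega\times\Omega'$, and suppose that $R(Z,\xi):=\xi(Z)Q(Z,\xi)$ has finite rank. If
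\[
1\le k\le\min(j,d-j)\qquad\text{and}\qquad k\le \rank Q\le\infty,
\]
then some admissible $L$ satisfies
\[
\dim\W(R)|_L\ \ge\ kj-\tbinom k2 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: a first source of elements of $\W(R)|_L$.} For admissible $L$, let $\U_L$ be the span of the functions $Q(\cdot,\xi)|_{L\cap\Omega}$ with $\xi\in L^\perp\cap\Omega'$. For such $\xi$ and any $\eta\in V^*$,
\[
\frac{d}{d\epsilon}\Big|_{\epsilon=0}R(Z,\xi+\epsilon\eta)=\eta(Z)Q(Z,\xi),\qquad Z\in L\cap\Omega .
\]
As $\W(R)|_L$ is finite dimensional, it contains these derivatives. Hence
\begin{equation}\label{step1}
L^*\cdot\,\U_L\subset\W(R)|_L .
\end{equation}
(Differentiating a moving linear factor in this way is a standard device in the study of hyperplane sections; see \cite{Gr}.) If $\dim\U_L\ge k$ for some admissible $L$, we are done by Lemma \ref{triangle}\,(b). So assume that
\[
s:=\max_L\dim\U_L<k .
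\]
Then $s+1\le\min(j,d-j)$. We shall find an admissible $L$ with $\dim\W(R)|_L\ge\binom{j+1}2$. This suffices, because $k\le j$.

\medskip
\emph{Step 2: a determinant.} For $x=(Z_0,\dots,Z_s,\xi_0,\dots,\xi_s)\in\Omega^{s+1}\times(\Omega')^{s+1}$ put
\[
M=[Q(Z_i,\xi_\nu)]_{0\le i,\nu\le s},\qquad \Delta=\det M,\qquad \rho_{i\nu}=\xi_\nu(Z_i).
\]
Let $M_{i\nu}$ be the minor obtained by deleting row $i$ and column $\nu$; it equals $1$ if $s=0$. Let $X$ be the open set where the $Z_i$ are linearly independent, the $\xi_\nu$ are linearly independent, and no $M_{i\nu}$ vanishes. The functions $\rho_{i\nu}$ have independent differentials on $X$, so their common zeros form a submanifold $\Sigma\subset X$.

This submanifold is not empty. Indeed, take $L$ with $\dim\U_L=s$, and choose generic points $Z_i\in L\cap\Omega$ and $\xi_\nu\in L^\perp\cap\Omega'$. Conversely, since $s+1\le j\le d-s-1$, for each $x\in\Sigma$ there is a $j$-dimensional $L$ with
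\begin{equation}\label{between}
Z_0,\dots,Z_s\in L,\qquad \xi_0,\dots,\xi_s\in L^\perp .
\end{equation}
This $L$ is admissible, so $\dim\U_L\le s$. Therefore $\Delta=0$ on $\Sigma$. On the other hand $\rank Q\ge s+1$, so $\Delta$ vanishes on no open set.

Let $t\ge1$ be the least order of vanishing of $\Delta$ at a point of $\Sigma$, and fix $x\in\Sigma$ where it is attained. Near $x$ we can write
\begin{equation}\label{expand}
\Delta=\sum_{|\alpha|=t}C_\alpha\prod_{i,\nu}\rho_{i\nu}^{\alpha_{i\nu}}
\end{equation}
with holomorphic coefficients $C_\alpha$. The polynomial $P(Y)=\sum C_\alpha(x)Y^\alpha$, in the variables $Y_{i\nu}$, is not zero.

\medskip
\emph{Step 3: every monomial of $P$ is a power of a single variable.} Keep the $Z_i$ fixed, and replace each $\xi_\nu$ by $\xi_\nu+\eta_\nu$. By \eqref{expand},
\begin{equation}\label{taylor1}
\Delta=P\big((\eta_\nu(Z_i))_{i,\nu}\big)+O(|\eta|^{t+1}).
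\end{equation}
The $\eta_\nu(Z_i)$ are independent linear forms in $\eta=(\eta_0,\dots,\eta_s)$, so the leading term here is not zero.

The matrix $M(x)$ is singular, and its last $s$ rows are independent. So there are constants $a_i$ such that
\[
u(\xi):=Q(Z_0,\xi)+\sum_{i=1}^s a_iQ(Z_i,\xi)
\]
vanishes at $\xi_0,\dots,\xi_s$. A row operation and expansion along the top row give
\[
\Delta=\sum_{\nu=0}^s(-1)^\nu u(\xi_\nu+\eta_\nu)\big(M_{0\nu}(x)+O(|\eta|)\big).
\]
Let $t'\ge1$ be the least order of vanishing of $u$ at the points $\xi_\nu$, and let $u_\nu$ be the Taylor term of degree $t'$ of $u$ at $\xi_\nu$. Then
\begin{equation}\label{taylor2}
\Delta=\sum_{\nu=0}^s(-1)^\nu M_{0\nu}(x)\,u_\nu(\eta_\nu)+O(|\eta|^{t'+1}).
\end{equation}
The summands depend on disjoint sets of variables and are not all zero, so they do not cancel. Hence $t'=t$, and the leading terms in \eqref{taylor1} and \eqref{taylor2} agree. It follows that no monomial of $P$ contains two variables $Y_{i\nu}$ with different indices $\nu$.

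The same argument applies with the $\xi_\nu$ fixed and the $Z_i$ moving, using columns in place of rows. It shows that no monomial of $P$ contains two variables with different indices $i$. This proves the assertion. After permuting the $Z_i$ and the $\xi_\nu$, we may assume that $Y_{00}^t$ occurs in $P$.

\medskip
\emph{Step 4: a second source of elements of $\W(R)|_L$.} Choose $L$ as in \eqref{between}. Let $f_1,\dots,f_s$ be the linear combinations of $Q(\cdot,\xi_1),\dots,Q(\cdot,\xi_s)$ with $f_i(Z_\nu)=\delta_{i\nu}$ for $1\le i,\nu\le s$. Their restrictions to $L$ belong to $\U_L$. Consider the Schur complement
\[
\widetilde Q(Z,\xi):=Q(Z,\xi)-\sum_{i=1}^sf_i(Z)Q(Z_i,\xi)
=\frac{\Delta(Z,Z_1,\dots,Z_s,\xi,\xi_1,\dots,\xi_s)}{M_{00}(x)} .
\]
Let $E=\{\xi\in V^*:\xi(Z_1)=\dots=\xi(Z_s)=0\}$. Let $\mathcal B$ be the span of the functions
\[
Z\mapsto\xi(Z)\widetilde Q(Z,\xi)\quad\text{on } L\cap\Omega,\qquad \xi\in E\cap\Omega' .
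\]
By \eqref{step1}, $\mathcal B\subset\W(R)|_L$. Both factors vanish at $Z_1,\dots,Z_s$, so every element of $\mathcal B$ has vanishing $1$-jet at these points.

For $(Z,\xi)\in L\times E$, all the $\rho_{i\nu}$ vanish at $(Z,Z_1,\dots,Z_s,\xi,\xi_1,\dots,\xi_s)$, except possibly $\rho_{00}=\xi(Z)$. By \eqref{expand} and Step 3, near $(Z_0,\xi_0)$ in $L\times E$ we have
\[
\xi(Z)\widetilde Q(Z,\xi)=C(Z,\xi)\,\xi(Z)^{t+1},\qquad C(Z_0,\xi_0)\ne0 .
\]
Put $\xi=\xi_0+\epsilon\eta$ with $\eta\in E$, and recall that $\xi_0$ vanishes on $L$. The coefficient of $\epsilon^{t+1}$ is an element of $\mathcal B$ that equals $C(Z,\xi_0)\,\eta(Z)^{t+1}$ near $Z_0$. The restrictions $\eta|_L$ fill a space of dimension $j-s$, and their $(t+1)$-st powers span its $(t+1)$-st symmetric power. Since $t\ge1$,
\[
\dim\mathcal B\ge\binom{j-s+t}{t+1}\ge\binom{j-s+1}{2}.
\]
Finally, the space $\mathcal A$ of Lemma \ref{triangle}\,(a) lies in $\W(R)|_L$ by \eqref{step1}, and $\mathcal A\cap\mathcal B=0$ by that lemma. Therefore
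\[
\dim\W(R)|_L\ge sj-\binom s2+\binom{j-s+1}2=\binom{j+1}2 .\qedhere
\]
\end{proof}

We return to the mapping $F$. Apply Proposition \ref{key} to \eqref{pol}, with $\xi=\la\cdot,W\ra$ and $j=\ell+1$. Here $d-j=n-\ell\ge j$, and any isotropic subspace of dimension $\ell+1$ through $e$ is admissible. In view of \eqref{WS}, we obtain
\begin{equation}\label{lower}
h_{\ell+1}\ge k(\ell+1)-\tbinom k2\qquad\text{whenever}\quad 1\le k\le\min(\ell+1,\rank Q).
\end{equation}
With $k=1$ and Lemma \ref{upper}, this shows that $\tau\ge0$ when $g_w(0)\ne0$.

\begin{lem}\label{count}
Suppose that $Q$ has signature $(p,m)$, with $r=p+m\le n+1$. Then $R$ has signature
\[
\big(p(\ell+1)+m(n-\ell)-\delta_+,\ \ p(n-\ell)+m(\ell+1)-\delta_-\big),\qquad 0\le\delta_\pm\le\tbinom r2 .
\]
If moreover $r\le\ell+1$ and $\ell'<n-1$, then $p=0$ or $m=0$.
\end{lem}

\begin{proof}
Write $Q=\sum\epsilon_i\varphi_i(Z)\overline{\varphi_i(W)}$ with $\epsilon_i=\pm1$ and the $\varphi_i$ independent. Give $V^r$ the form $\bigoplus\epsilon_i\la\cdot,\cdot\ra$. It has signature
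\[
\big(p(\ell+1)+m(n-\ell),\ p(n-\ell)+m(\ell+1)\big),
\]
and $R$ is the kernel associated with the mapping
\begin{equation}\label{tensor}
H(Z)=(\varphi_1(Z)Z,\dots,\varphi_r(Z)Z)\in V^r .
\end{equation}
By Lemma \ref{triangle}\,(b), the span of the image of $H$ has codimension at most $\binom r2$. Restricting a Hermitian form to a subspace of codimension $c$ lowers each entry of its signature by at most $c$. This proves the first statement.

If $p,m\ge1$ and $r\le\ell+1$, then
\[
\ell'+1\ge (n-\ell)+(r-1)(\ell+1)-\tbinom r2=(n-\ell)+\sum_{i=1}^{r-1}(\ell+1-i)\ge n ,
\]
which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\rank Q\ge k+1$. By \eqref{lower} and Lemma \ref{upper},
\[
(k+1)(\ell+1)-\tbinom{k+1}2\le\ell+1+\tau .
\]
This says that $\tau\ge k\ell-\binom k2$, contrary to \eqref{range}. So $\rank Q\le k$, and (a) holds. By \eqref{pol}, $\W(R)$ is contained in $V^*\cdot\W(Q)$. Part (b) now follows from Lemmas \ref{split} and \ref{count}. Part (c) is proved in Example \ref{lex}.
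\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
If $\ell'+1\in I_k$ and $g_w(0)>0$, then \eqref{range} holds, and $p\ge1$ because $Q(0)>0$. If $\ell'<n-1$, then $m=0$ by Lemma \ref{count}. If $n=2\ell+1$, then $n-\ell=\ell+1$. In both cases \eqref{sig} gives $\ell_0+1\le k(\ell+1)$. Part (b) is proved in Example \ref{fill}.
\end{proof}

\section{Proofs of Theorems \ref{span} and \ref{hopf}}

\begin{proof}[Proof of Theorem \ref{span}]
We use the iterated form of the hyperplane restriction theorem of Gao and Ng \cite[Theorem 1.2 and the remark at the end of \S2]{GN2}, which rests on a theorem of Green. It concerns a holomorphic mapping from a connected open subset of $\mathbb{CP}^n$ into a projective space, and integers $c_\ell>\dots>c_1\ge0$. If every $\ell$-plane is sent into a plane of dimension $\sum\binom{c_i}{i}-1$, then the whole image lies in a plane of dimension $\sum\binom{c_i+n-\ell}{i+n-\ell}-1$.

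By Lemma \ref{upper} and \eqref{mac}, $F$ satisfies this hypothesis near $0$. The bound follows, as $U$ is connected. Its optimality is proved in Example \ref{lex}.
\end{proof}

For the borderline case of Theorem \ref{hopf} we need the following result of Forstneri\v c \cite{Fo} and Cima and Suffridge \cite{CS}. Consider a holomorphic mapping, defined near a point of the unit sphere in $\C^\nu$ with $\nu\ge2$, that sends the sphere into a unit sphere. Then it extends to a rational mapping that is holomorphic near the closed unit ball.

\begin{proof}[Proof of Theorem \ref{hopf}]
Assume \eqref{hopfrange} and $Q(e,\bar e)=0$. If $\rank Q\le\ell$, then by Lemma \ref{count} we have $Q=\pm\sum\varphi_i(Z)\overline{\varphi_i(W)}$. All the $\varphi_i$ must vanish at $e$, and $g\equiv0$ by \eqref{g}.

Now let $\rank Q\ge\ell+1$. By \eqref{lower}, Lemma \ref{upper} and \eqref{hopfrange},
\[
\tbinom{\ell+2}2\le h_{\ell+1}\le\ell'+1\le\tbinom{\ell+2}2 ,
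\]
so equality holds throughout. In particular $n>\ell'+1\ge2\ell+1$, so that $n-2\ell\ge2$.

By Lemma \ref{generic}, there is a nonempty open subset of $\HH^n_\ell$ whose points $Z_1=(1,z,w)\in\Omega$ have the following two properties. First, $\la Z_1,e\ra\ne0$. Second, $Z_1$ lies in an isotropic subspace $L$ of dimension $\ell+1$ with $\dim S_L=\ell'+1$. It is enough to prove that $R(Z_1,\bar e)=0$ at each such point, for then $g$ vanishes on an open piece of $\HH^n_\ell$.

Put $K=L\cap e^\perp$, an isotropic subspace of dimension $\ell$. Choose a complement $P$ of $K$ in $K^\perp$ that contains the nondegenerate plane spanned by $e$ and $Z_1$. Then $P$ has signature $(1,n-2\ell)$, so its positive lines form a ball $B$ of dimension $n-2\ell\ge2$. We use the chart $P_1=\{Z\in P:Z^0=1\}$. The points $e$ and $Z_1$ lie on $\partial B$. For $Z\in\partial B\cap P_1$ the subspace $L_Z=K+\C Z$ is isotropic, and $L_{Z_1}=L$.

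Diagonalize the form on $V'$ and write $\hF=(F_+,F_-)$, where $F_+$ has $\ell'+1$ components and $\la\hF,\hF\ra'=|F_+|^2-|F_-|^2$. By homogeneity, there are arbitrarily small $u_0,\dots,u_{\ell'}\in K$ such that the vectors $\hF(Z_1+u_\alpha)$ form a basis of $S_L$. Since $S_L$ is isotropic, the vectors $F_+(Z_1+u_\alpha)$ form a basis of $\C^{\ell'+1}$. Using these vectors as columns, define
\[
\Phi(Z)=\big[F_-(Z+u_\alpha)\big]_\alpha\,\big[F_+(Z+u_\alpha)\big]_\alpha^{-1}.
\]
This matrix is meromorphic on a convex neighborhood in $P_1$ of the segment from $e$ to $Z_1$, and it is holomorphic at $Z_1$.

For $Z\in\partial B$ near $Z_1$, the isotropic space $S_{L_Z}$ contains the graph of $\Phi(Z)$. It equals this graph, as its dimension is at most $\ell'+1$. Hence, for such $Z$,
\[
\Phi(Z)^*\Phi(Z)=I,\qquad F_-(Z)=\Phi(Z)F_+(Z).
\]
By the result quoted above, applied to each column, $\Phi$ is rational and holomorphic near $\overline B$. By analytic continuation, the first identity holds on all of $\partial B$, and the second holds near $e$ in $P_1$.

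Near $e$, write $I-\Phi^*\Phi=\la Z,Z\ra A(Z)$ with a real-analytic matrix $A$. Then $Q(Z,\overline Z)=F_+^*AF_+$. With $v=F_+(e)$ we get $v^*A(e)v=0$, so the function
\[
|v|^2-|\Phi(Z)v|^2=\la Z,Z\ra\,v^*A(Z)v
\]
vanishes to second order at $e$. But $|\Phi v|^2$ is plurisubharmonic on $B$ and equals $|v|^2$ on $\partial B$. By the classical Hopf lemma it is constant. Thus $\Phi v$ is constant, and equal to $F_-(e)$. Consequently
\[
R(Z_1,\bar e)=v^*F_+(Z_1)-\big(\Phi(Z_1)v\big)^*\Phi(Z_1)F_+(Z_1)=0,
\]
as required. The last statement of the theorem is proved in Example \ref{nohopf}.
\end{proof}

\section{Examples}\label{ex}

All our examples are obtained by prescribing the multiplier. Let $Q$ be a Hermitian kernel of finite rank, homogeneous in $Z$, defined near a null vector $Z_1\ne0$, and suppose that $Q(\cdot,\overline{Z_1})\not\equiv0$. Write
\[
Q(Z,\overline W)\la Z,W\ra=\la H(Z),H(W)\ra',
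\]
where the components of $H$ are linearly independent. Then $H(Z_1)$ is a nonzero null vector. Apply isometries that move $Z_1$ and $H(Z_1)$ to the base points, and divide $H$ by its first component. We obtain a mapping $F$ whose image lies in no hyperplane, and for which $(\ell'+1,N-\ell')$ is the signature of $Q\la\cdot,\cdot\ra$. Up to the change of coordinates, its multiplier is $Q$ times the squared modulus of a nonvanishing function. Inserting zero components raises $\ell'$ or $N-\ell'$ at will; in particular one can always arrange that $\ell'\le(N-1)/2$.

In Examples \ref{lex} and \ref{fill} we use coordinates $x_0,\dots,x_\ell$, $y_1,\dots,y_{n-\ell}$ on $V$ in which $\la Z,Z\ra=|x|^2-|y|^2$, and we take for $Z_1$ a null vector with no zero coordinate.

\begin{example}\label{lex}
We prove the optimality in Theorems \ref{main} and \ref{span}. Given $\tau\ge0$, let $d_i=c_i-i$, with $c_i$ as in \eqref{mac}. Then $d_\ell\ge\dots\ge d_1\ge-1$ and $d_\ell\ge1$. Let $\kappa$ be the number of indices with $d_i=0$. Put $\alpha_\ell=0$ and $\alpha_i=d_{i+1}-d_i$ for $i<\ell$. Let $J$ be the ideal generated by the monomials
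\[
\mu_i=x_i\cdot x_i^{\alpha_i}x_{i+1}^{\alpha_{i+1}}\cdots x_\ell^{\alpha_\ell},\qquad\text{for those $i$ with } d_i\ge1 .
\]
Note that $\deg\mu_i=d_\ell+1-d_i\le d_\ell$. Each monomial of $J$ is, in exactly one way, the product of some $\mu_i$ and a monomial in $x_0,\dots,x_i,y$: take the largest $i$ for which $\mu_i$ divides it. Let $J_\nu$ be the set of monomials of degree $\nu$ in $J$. It follows that $J_{d_\ell+1}$ has $D+1-\kappa$ elements, and that $\ell+1+\tau-\kappa$ of them are free of $y$.

Fix $0<\epsilon<1/(\ell+1)$ and a large constant $C$, and put
\[
Q_+=\sum_{u\in J_{d_\ell}}\epsilon^{\deg_yu}|u|^2,\qquad Q_-=Q_+-C|x_\ell|^{2d_\ell}.
\]
Then $Q_+>0$ and $Q_-<0$ at $Z_1$. The product $Q_+\cdot(|x|^2-|y|^2)$ is a linear combination of the $|v|^2$ with $v\in J_{d_\ell+1}$. If $v$ is free of $y$, its coefficient is positive. If $\deg_yv=\nu\ge1$, then dividing $v$ by a $y$-variable that occurs in it gives an element of $J$. So its coefficient is at most $(\ell+1)\epsilon^\nu-\epsilon^{\nu-1}<0$.

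Passing to $Q_-$ changes the signs of the $\ell+1$ terms $|x_\ell^{d_\ell}x_i|^2$ and the $n-\ell$ terms $|x_\ell^{d_\ell}y_i|^2$, and affects no others. So both products have rank $D+1-\kappa$. They have $\ell+1+\tau-\kappa$ and $n-\ell+\tau-\kappa$ positive squares, respectively. To each of the corresponding mappings add $\kappa$ cancelling pairs $(\psi_i,\psi_i)$, where the $\psi_i$ vanish at $0$ and are linearly independent modulo the other components. The resulting mappings have signature difference $\tau$ and opposite signs of $g_w(0)$, and each image spans a plane of dimension $D$.

The multipliers have rank $\#J_{d_\ell}$. If $\tau=k\ell-\binom k2$ with $k<\ell$, then $d_\ell=1$ and $J=(x_{\ell-k},\dots,x_\ell)$, so the rank is $k+1$. If $\tau=\ell(\ell+1)/2$, then $d_\ell=2$ and $J=(x_\ell)$, so the rank is $n+1$.
\end{example}

\begin{example}\label{ends}
Let $p+m=r\le\ell+1$. If $\varphi_i=(z_1/Z^0)^{2i-2}$, then the components of the mapping \eqref{tensor} are linearly independent, so $\delta_+=\delta_-=0$.

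Next let $\varphi_i=\la Z,v_i\ra$, where $v_1,\dots,v_r$ is a basis of an isotropic subspace $T$. The components $H_i=\varphi_iZ$ satisfy the $\binom r2$ independent relations $\la H_i,v_\nu\ra=\la H_\nu,v_i\ra$. By Lemma \ref{triangle}\,(b), these relations define the span $S$ of the image of $H$. So $S^\perp$ has dimension $\binom r2$ and lies in the isotropic space $T^r$. Hence $\delta_+=\delta_-=\binom r2$.
\end{example}

\begin{example}\label{fill}
We prove Corollary \ref{gap}\,(b). Write $\ell'+1=r(\ell+1)-\delta$ with $r\ge1$ and $0\le\delta\le\ell$. Then $\delta\le\binom r2$. Indeed, for $2\le r\le\ell+1$ this says that $\ell'+1\notin I_{r-1}$, and for other $r$ it is automatic. So we can write $\delta=\binom t2+u$ with $0\le u\le t\le\min(r-1,\ell)$. Take
\[
Q=|y_1|^2+2\sum_{i=1}^u|x_i|^2+\frac12\sum_{i=u+1}^t|x_i|^2+\sum_{\nu=1}^{r-t-1}|\chi_\nu|^2,\qquad \chi_\nu=\frac{x_0^{2\nu+1}}{y_1^{2\nu}} .
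\]
The positive terms of $Q\cdot(|x|^2-|y|^2)$ come from three families of monomials:
\begin{itemize}
\item the $t(\ell+1)-\binom t2$ monomials $x_ix_{i'}$ with $1\le i\le t$;
\item the $\ell+1-u$ monomials $y_1x_i$ with $i\notin\{1,\dots,u\}$;
\item the $(r-t-1)(\ell+1)$ monomials $\chi_\nu x_i$.
\end{itemize}
Their total number is $r(\ell+1)-\delta=\ell'+1$. The corresponding mapping has $g_w(0)>0$ and $\ell_0=\ell'$.
\end{example}

\begin{example}\label{nohopf}
We show that both inequalities in \eqref{hopfrange} are needed. We take $Z_1=e$ and use the affine coordinates $(z,w)$. The two multipliers below satisfy $Q(e,\bar e)=0$ and $Q(\cdot,\bar e)\not\equiv0$. By \eqref{g}, they give mappings with $g_w(0)=0$ and $g\not\equiv0$.

First let $Q=2\re(z_1+z_{n-1})$. The forms $Z^0$ and $z_1+z_{n-1}$ correspond to a basis of an isotropic plane, so Example \ref{ends} applies with $p=m=1$. Thus $Q\rho$ has signature $(n,n)$, and $\ell'=n-1$. (For $n=3$, compare the last example in \cite{BEH}.)

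Next write $z=(z',z'')$ with $z'\in\C^\ell$, and let $Q=\im w+|z'|^2+|z''|^2$. Then
\[
Q\rho=\big(\im w+|z'|^2\big)^2-|z''|^4 .
\]
The form $\im w+|z'|^2$ has signature $(\ell+1,1)$, so $Q\rho$ has $\binom{\ell+2}2+1$ positive squares. Thus $\ell'-\ell=\ell(\ell+1)/2+1$, for every $n$.

Larger values of $\ell'$ are reached by inserting zero components.
\end{example}

\end{document}
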